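\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{On the top of the spectrum of arbitrary Schreier graphs of the Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For half a century the central question about the Thompson group $F$ (see \cite{CFP}) was whether it is amenable. By Kesten's theorem \cite{Kesten} this is a question about the top of the spectrum of the Markov operator on the Cayley graph. A negative answer was given by OpenAI in September 2026 \cite{OpenAI}; see \cite{KimLodha,Juschenko} for expositions. The Cayley graph is the Schreier graph of the trivial subgroup. The group $F$ has a continuum of other subgroups, which are far from being classified, and each of them gives its own Markov operator. In this article we describe the top of the spectrum for all of these operators.

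The best understood examples come from the stabilizers of points of $(0,1)$. Savchuk \cite{Savchuk} described their Schreier graphs and showed that they are amenable, and Kaimanovich \cite{Kaimanovich} used one of them to prove that $F$ is not Liouville. Dudko and Grigorchuk \cite{DG} found the spectra of these graphs. For the orbit of $1/2$ they also showed that the spectral measure at the root is absolutely continuous, that the return probabilities of the simple random walk decay as $n^{-3/2}$, and that the spectral distribution function $N(s)$ of the Laplace operator behaves as $s^{3/2}$ near zero. Their computation uses the tree-like shape of the graph, which leads to an algebraic equation for the Green function. No such equation is available for a general subgroup.

The exponent $\gamma$ in a relation $N(s)\sim As^\gamma$ is called the Novikov-Shubin invariant. For a Cayley graph it is finite only when the group is virtually nilpotent. It then equals half the degree of growth, whatever the generating set (see \cite{Luck}). Dudko and Grigorchuk point out how little is known about this invariant for Schreier graphs, in particular for graphs assembled from amenable and non-amenable parts.

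We determine it for the Schreier graphs of $F$ (Theorem \ref{ThMain}). The answer is given for every symmetric finitely supported generating measure, in terms of the intervals $J$ such that the subgroup contains all elements compactly supported in $J$. For the standard generators and an arbitrary finitely generated subgroup it reads as follows. Either the return probabilities decay exponentially, at a rate bounded independently of the subgroup, or
$$p_{2n}\sim Bn^{-\gamma},\qquad N(s)\sim As^{\gamma},\qquad \gamma\in\{0,\tfrac12,\tfrac32,2,5\}.$$
For other generating sets the exponent $5$ is replaced by $1+\pi/\theta$ for an explicit angle $\theta$, and this number can be transcendental. The asymptotics also hold for infinitely generated subgroups, apart from one class for which we give two-sided bounds and show that an exponent need not exist. For the standard generators we prove in addition that the spectrum of every infinite Schreier graph of $F$ is purely absolutely continuous in one fixed neighborhood of $1$ (Theorem \ref{ThAC}).

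The proofs rest on a decomposition of the Schreier graph into flat sheets, which are quadrants, half-planes or half-cylinders, and a remainder on which a Hardy type inequality holds. For this inequality we have to locate the F{\o}lner sets in all actions of $F$. Subgroups supported on intervals are known to govern the confined subgroups \cite{LBMB,Chaudkhari} of $F$, and they give amenable Schreier graphs by the mechanism of \cite{MonodPopa}. In view of the description of characters in \cite{DM}, the real issue is to exclude F{\o}lner sets on which the action is almost free. This is not a formal consequence of non-amenability, since free groups have such actions. We use the Hilbert space recursion of \cite{OpenAI}, with induction on the size of a tree replaced by induction on the size of an orbit. The walks inside the sheets are controlled by theorems of Denisov and Wachtel \cite{DW1,DW2}, and their contributions are added up by the principle of one big jump (see \cite{CNW}). The exponent $5$ is that of lattice walks in a sector of angle $\pi/4$, counted by Gouyou-Beauchamps \cite{GB}.

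We do not compute the spectral gap, so the value of the spectral radius of the Cayley graph remains unknown. Absolute continuity is proved only near $1$ and only for the standard generators.

The results are stated in Section \ref{SecPrelim}. Section \ref{SecSheets} describes the sheets, and Section \ref{SecHardy} proves the Hardy type inequality. Section \ref{SecExc} contains the proof of Theorem \ref{ThMain} and Section \ref{SecAC} that of Theorem \ref{ThAC}. In Section \ref{SecAdd} we construct a subgroup without an exponent.

\section{Preliminaries and the main results}\label{SecPrelim}
\subsection{Markov operators and spectral measures.}
Throughout the paper $m$ is a symmetric probability measure on $F$ whose support $S$ is finite and generates $F$. If $F$ acts on a set $X$, the Markov operator and the Dirichlet form on $l^2(X)$ are
$$(Mf)(x)=\sum_{s\in S}m(s)f(sx),\qquad \En(f)=((\id-M)f,f)=\tfrac12\sum_{s\in S}m(s)\|f\circ s-f\|^2.$$
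Writing $g\in F$ as a word in $S$ we get
\begin{equation}\label{EqWord}\|f\circ g-f\|^2\leqslant C_g\,\En(f),\end{equation}
where $C_g$ does not depend on $X$.

The Schreier graph of a subgroup $H<F$ has vertex set $X=F/H$, root $o=H$ and edges $\{x,sx\}$, $s\in S$. We denote by $d(x)$ the distance from $x$ to $o$. Set
$$p_n=p_n(H)=(M^n\delta_o,\delta_o)=m^{*n}(H).$$
Let $N_H(s)$ be the mass of $[0,s]$ for the spectral measure of $\id-M$ with respect to $\delta_o$. The sign $\sim$ means that the ratio tends to $1$, the letters $C,c$ stand for positive constants which may change from line to line, and $\N=\{1,2,\ldots\}$.

\subsection{Thompson group $F$ and windows of its subgroups.}
The group $F$ consists of the increasing piecewise affine homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes in $2^\Z$. The homomorphism
$$\chi=(\chi_0,\chi_1):F\to\Z^2,\qquad \chi(g)=(-\log_2g'(0),-\log_2g'(1)),$$
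is onto, and its kernel is the commutator subgroup $F'$. The standard generator $a$ has slopes $\tfrac12,1,2$ on $[0,\tfrac12]$, $[\tfrac12,\tfrac34]$, $[\tfrac34,1]$. The generator $b$ is the identity on $[0,\tfrac12]$ and a rescaled copy of $a$ on $[\tfrac12,1]$. Thus $\chi(a)=(1,-1)$ and $\chi(b)=(0,-1)$. The \emph{simple random walk} is given by the uniform measure on $\{a^{\pm1},b^{\pm1}\}$.

A \emph{dyadic interval} is a non-degenerate closed interval with dyadic endpoints. It is \emph{standard} if it has the form $[k2^{-l},(k+1)2^{-l}]$. For a dyadic interval $I$ let $F_I$ be the group of elements equal to the identity outside $I$. For any nonempty open interval $J\subset(0,1)$ let $F_c(J)$ be the group of elements equal to the identity outside a compact subset of $J$.

We use the following standard facts (see \cite[Section 4]{CFP}). Any two dyadic intervals are related by a piecewise affine homeomorphism of the kind described above, so $F_I\cong F$ and $F_I'=F_c(\mathrm{int}\,I)$. The group $F'$ is simple and is contained in every nontrivial normal subgroup of $F$. In particular, every group $F_c(J)$ is perfect.

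\begin{Def}
A \emph{window} of a subgroup $H<F$ is a maximal nonempty open interval $J\subset(0,1)$ such that $F_c(J)\subset H$. A window $(u,v)$ is \emph{inner} if $u>0$ and $v<1$, and is an \emph{end window} if exactly one of these two inequalities holds. An end window $(0,v)$ is \emph{periodic} if $H$ contains an element $g$ with $\chi_0(g)\neq0$ which is the identity on a neighborhood of $[v,1]$. Periodic windows $(u,1)$ are defined symmetrically.
\end{Def}

A subgroup $H$ having at least one window is of exactly one of four types:
\begin{itemize}
\item \emph{abelian type}: $(0,1)$ is a window, that is, $H\supset F'$;
\item \emph{cylinder type}: $H$ has a periodic end window;
\item \emph{half-plane type}: $H$ has end windows and none of them is periodic;
\item \emph{wedge type}: all windows of $H$ are inner.
\end{itemize}

\begin{Def}
A subgroup $H$ is \emph{tame} if there exists $C$ such that all its inner windows $(u,v)$ satisfy $u\geqslant(v/2)^C$ and $1-v\geqslant((1-u)/2)^C$.
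\end{Def}
\noindent Subgroups with finitely many windows are tame, and so are all finitely generated subgroups (Lemma \ref{LmWindows}).

\subsection{Main results.}
Let $\Sigma_{ij}=\sum_s m(s)\chi_i(s)\chi_j(s)$. Since $\chi(S)$ generates $\Z^2$, this matrix is positive definite. Define
$$\theta=\arccos\frac{-\Sigma_{01}}{\sqrt{\Sigma_{00}\Sigma_{11}}}\in(0,\pi),\qquad \omega=\frac\pi\theta>1.$$

\begin{Th}\label{ThMain}
Let $H$ be a subgroup of $F$.
\begin{itemize}
\item[$1)$] Suppose that $H$ has a window. If $H$ is of wedge type, suppose also that it is tame. Then there exist $A,B>0$ such that
$$N_H(s)\sim As^\gamma\;\;(s\to0+),\qquad p_{2n}(H)\sim Bn^{-\gamma}\;\;(n\to\infty),$$
where
$$\gamma=\begin{cases}\tfrac12\,\mathrm{rank}(F/H)&\text{for the abelian type},\\
3/2&\text{for the cylinder type},\\
2&\text{for the half-plane type},\\
1+\omega&\text{for the wedge type}.\end{cases}$$
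\item[$2)$] For every $H$ of wedge type one has $p_{2n}(H)=o(n^{-2})$, and $p_{2n}(H)\geqslant cn^{-1-\omega}$ for some $c>0$.
\item[$3)$] There exists $\lambda<1$, depending only on $m$, such that $\|M\|\leqslant\lambda$ for every $H$ without windows.
\end{itemize}
\end{Th}

\begin{Co}\label{CoSimple}
Consider the simple random walk and a finitely generated subgroup $H<F$. Then either $p_n(H)\leqslant\lambda^n$ for all $n$, where $\lambda<1$ is an absolute constant, or $N_H(s)\sim As^\gamma$ and $p_{2n}(H)\sim Bn^{-\gamma}$ with $A,B>0$ and $\gamma\in\{0,\tfrac12,\tfrac32,2,5\}$. Each of the five values occurs.
\end{Co}

\begin{Ex}
The stabilizer of any nonempty compact subset of $(0,1)$ is of cylinder type. Thus the exponent $3/2$, found in \cite{DG} for the simple random walk on the orbit of $1/2$, holds for the orbit of every point and of every finite configuration of points of $(0,1)$, and for every $m$.
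\end{Ex}

For the wedge type the exponent depends on $m$.
\begin{Co}\label{CoIrr}
Let $H=F_{[1/4,3/4]}$. For $m=\alpha(a+a^{-1})+\beta(b+b^{-1})$, where $\alpha,\beta>0$ and $2\alpha+2\beta=1$, one has $\gamma=1+\pi/\arctan\sqrt{\beta/\alpha}$. This takes every value in $(3,\infty)$. For the uniform measure on $\{a^{\pm1},b^{\pm1},b^{\pm2}\}$ the exponent $\gamma$ is transcendental.
\end{Co}

The next statement needs no tameness assumption.
\begin{Th}\label{ThAC}
For the simple random walk there exists $\varepsilon>0$ such that for every subgroup $H$ of infinite index one of the following holds:
\begin{itemize}
\item[$a)$] $H$ has no windows, and the spectrum of $M$ does not meet $[1-\varepsilon,1]$;
\item[$b)$] $H$ has a window, the spectrum of $M$ contains $[0,1]$, and it is purely absolutely continuous on $[1-\varepsilon,1]$.
\end{itemize}
\end{Th}

Finally, tameness cannot be dropped from part $1)$ of Theorem \ref{ThMain}, and the exponents in part $2)$ are sharp.
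\begin{Prop}\label{PropOsc}
For every $m$ there exists a subgroup $H$ of wedge type such that the lower limit of $-\log p_{2n}(H)/\log n$ is $2$ and the upper limit is $1+\omega$.
\end{Prop}

\section{Flat vertices and sheets.}\label{SecSheets}
\subsection{Properties of windows.}
\begin{Lm}\label{LmWindows}
Distinct windows of a subgroup are disjoint. Every finitely generated subgroup is tame.
\end{Lm}
\begin{proof}
Let $J_1,J_2$ be intersecting open intervals, neither containing the other. Any compact subset of $J_1\cup J_2$ can be moved into $J_1$ by an element of $F_c(J_2)$. Hence $F_c(J_1)$ and $F_c(J_2)$ generate $F_c(J_1\cup J_2)$, which gives the first statement.

Let $(u,v)$ be an inner window of a finitely generated subgroup $H$. If $\chi_0(H)=0$, then $H$ acts trivially on some interval $[0,\epsilon]$, and $u\geqslant\epsilon$. Otherwise fix $h\in H$ with $h(t)=qt$ on $[0,\epsilon]$, where $q<1$. The interval $h((u,v))$ is a window. If $u<q\min\{v,\epsilon\}$, it meets $(u,v)$ and has a different left endpoint, which is impossible. In both cases $u\geqslant cv$ with $c$ depending only on $H$. The other endpoint is treated in the same way.
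\end{proof}

\subsection{The sheets.}
Fix $t_0,t_1\in F$ with $\chi(t_0)=(1,0)$ and $\chi(t_1)=(0,1)$, and set $S^+=S\cup\{t_0^{\pm1},t_1^{\pm1}\}$. Fix an integer $R\geqslant2$ so large that every $s\in S^+$ is affine on $[0,2^{-R}]$ and on $[1-2^{-R},1]$, and $s(1/2)$ belongs to
$$W=[2^{-R},1-2^{-R}].$$

By the windows of a point $x$ of an $F$-set $X$ we mean the windows of its stabilizer $\St(x)$. The windows of $gx$ are the images under $g$ of the windows of $x$.

\begin{Def}
A point $x$ is \emph{flat} if it has a window $J_x=(u_x,v_x)$ containing $W$. Let $X_1$ be the set of flat points and $X_0=X\setminus X_1$. For $P\subset X_1$ let $\partial P$ be the set of $x\in P$ such that $sx\in X_0$ for some $s\in S$.
\end{Def}

\begin{Lm}\label{LmSheets}
Let $X=F/H$, where $H\not\supset F'$. Then $X_1$ is a disjoint union of subsets, called sheets, such that the sheet $P$ of a flat point $x$ is identified with
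\begin{itemize}
\item the quadrant $\N\times\N$, if $J_x$ is inner;
\item a half-plane $\Z\times\N$ or $\N\times\Z$, if $J_x$ is a non-periodic end window;
\item a half-cylinder $(\Z/k\Z)\times\N$ or $\N\times(\Z/k\Z)$, $k\geqslant1$, if $J_x$ is periodic.
\end{itemize}
For $y\in P$ and $s\in S^+$ one has $sy=y+\chi(s)$ if the latter point belongs to $P$, and $sy\in X_0$ otherwise. In a quadrant the coordinates of $y$ are
\begin{equation}\label{EqCoord}
i(y)=\lceil-\log_2u_y\rceil-R,\qquad j(y)=\lceil-\log_2(1-v_y)\rceil-R.
\end{equation}
\end{Lm}
\begin{proof}
Call $g\in F$ adapted to $x$ if it is affine on a neighborhood of $[0,u_x]$ and on a neighborhood of $[v_x,1]$. Set
$$Q_x=\{(z_0,z_1)\in\Z^2:\;2^{-z_0}u_x<2^{-R},\;\;2^{-z_1}(1-v_x)<2^{-R}\}.$$
For every $z\in Q_x$ there exists an adapted $g$ with $\chi(g)=z$. Two such elements differ by an element of $F_c(J_x)\subset\St(x)$. Therefore $\phi_x(z)=gx$ is well defined. This point is flat, since it has the window
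$$gJ_x=(2^{-z_0}u_x,\,1-2^{-z_1}(1-v_x))\supset W.$$
If $y=\phi_x(z)$, then $Q_y=Q_x-z$ and $\phi_y(z')=\phi_x(z+z')$. Thus the sets $\phi_x(Q_x)$ form a partition of $X_1$. These are the sheets.

For $s\in S^+$ the element $sg$ is again adapted. If $z+\chi(s)\in Q_x$, we get $s\phi_x(z)=\phi_x(z+\chi(s))$. Otherwise the window $sgJ_x$ contains $s(1/2)\in W$ but does not contain $W$. By Lemma \ref{LmWindows} the point $sgx$ is then not flat.

If $J_x$ is inner, the window of $\phi_x(z)$ determines $z$, and \eqref{EqCoord} identifies the sheet with $\N\times\N$. Let $J_x=(0,v_x)$. Then $v_x<1$ and the window determines $z_1$. Let $k\Z$, $k\geqslant0$, be the image under $\chi_0$ of the group of elements of $\St(x)$ equal to the identity near $[v_x,1]$. One has $\phi_x(z_0,z_1)=\phi_x(z_0',z_1)$ if and only if $z_0-z_0'\in k\Z$. Moreover, $k>0$ exactly when $J_x$ is periodic. The case $J_x=(u_x,1)$ is symmetric.
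\end{proof}

Every window of $H$ can be mapped over $W$ by an element of $F$, so it gives rise to a sheet of the corresponding shape. For $x$ in a quadrant we write $|x|=i(x)+j(x)$. Moving by $t_0^{\pm1}$ and $t_1^{\pm1}$ we see that the distance in the Schreier graph between two points of a quadrant is at most a constant times the distance between their coordinates.

\begin{Lm}\label{LmCount}
There exists $C$ such that for every quadrant $P$ and every $D\geqslant1$ at most $CD$ points $x\in\partial P$ satisfy $d(x)\leqslant D$. If $H$ is tame, then $|x|\leqslant C(1+d(x))$ for all points $x$ of all quadrants.
\end{Lm}
\begin{proof}
Let $\Lambda$ be the largest slope of an element of $S$. Let $x=go\in P$, where $g$ has length at most $D$. Then $J_x=g((u,v))$ for an inner window $(u,v)$ of $H$, and $\Lambda^{-D}\leqslant u_x/u\leqslant\Lambda^D$. Since $1/2\in J_x$, we have $v>\Lambda^{-D}/2$. So either $u\geqslant\Lambda^{-D}/2$, or $(u,v)$ is the unique window containing the point $\Lambda^{-D}/2$. By \eqref{EqCoord} this leaves at most $CD$ possible values for $i(x)$, and the same holds for $j(x)$. On $\partial P$ one of the two coordinates is bounded, which proves the first statement.

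If $H$ is tame, then $u\geqslant(\Lambda^{-D}/4)^C$. Hence $i(x)\leqslant CD$, and similarly $j(x)\leqslant CD$.
\end{proof}

\section{A Hardy type inequality.}\label{SecHardy}
\subsection{F{\o}lner sets in actions of $F$.}
In this subsection $X$ is an arbitrary $F$-set and $(A_n)$ is a F{\o}lner sequence in $X$. This means that the sets $A_n$ are finite and nonempty, and $|gA_n\triangle A_n|=o(|A_n|)$ for every $g\in F$. We say that a property holds for \emph{most} $x\in A_n$ if the proportion of such $x$ tends to $1$. All dyadic intervals below are contained in $(0,1)$, and $J\Subset I$ means $J\subset\mathrm{int}\,I$.

As in \cite{OpenAI}, we rely on the following result from \cite{BS}.
\begin{Th}[Benyamini-Sternfeld]\label{ThBS}
Let $\mathbb B$ be the closed unit ball of an infinite-dimensional real Hilbert space. There exist $L,\delta>0$ and an $L$-Lipschitz map $\Phi:\mathbb B\to\mathbb B$ such that $\|\Phi(z)-z\|\geqslant\delta$ for all $z\in\mathbb B$.
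\end{Th}

\begin{Lm}\label{LmCollapse}
Let $I$ be a dyadic interval and $g\in F_c(\mathrm{int}\,I)$. Then for most $x\in A_n$ the group $\St(x)$ contains an element which coincides with $g$ on $I$.
\end{Lm}
\begin{proof}
For any dyadic interval $I$ let $K_I$ be the group of elements fixing $I$ pointwise, and set $r_I(x)=|A_n\cap K_Ix|$. For $h\in F$ we have $r_{hI}(hx)=|h^{-1}A_n\cap K_Ix|$. Summing over the $K_I$-orbits we obtain
\begin{equation}\label{EqEquiv}
\sum_{x\in A_n}\left|\frac{r_{hI}(hx)}{r_I(x)}-1\right|\leqslant|h^{-1}A_n\triangle A_n|=o(|A_n|).
\end{equation}
For $J\Subset I$ we have $K_I\subset K_J$, so $\xi_{I,J}=r_I/r_J$ takes values in $(0,1]$ on $A_n$. We view $\xi_{I,J}$ as a random variable on $A_n$ with the uniform measure and show that it tends to $1$ in probability. It suffices to do this along subsequences for which the joint distribution of the countable family $(\xi_{I,J})$ converges. Let $(\xi^\infty_{I,J})$ be the limit family.

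{\bf Step 1.} The group $F$ acts transitively on the pairs $J\Subset I$. So by \eqref{EqEquiv} all $\xi^\infty_{I,J}$ have the same distribution. If $J'\Subset J\Subset I$, then $\xi^\infty_{I,J'}=\xi^\infty_{I,J}\,\xi^\infty_{J,J'}$. The product does not exceed either factor and has the same expectation. Hence the three variables coincide almost surely and take only the values $0$ and $1$.

Given two pairs $J_k\Subset I_k$, $k=1,2$, choose $J\Subset I$ with $I_1,I_2\Subset J$. Then $\xi^\infty_{I_k,J_k}=\xi^\infty_{I,J_k}=\xi^\infty_{I,J}$. Thus all the variables are equal to one variable $\xi\in\{0,1\}$.

Assume that $\PP(\xi=0)>0$. Fix one pair and let $B_n\subset A_n$ be the set on which its variable is less than $1/2$. Then $|B_n|/|A_n|\to\PP(\xi=0)$. For any other pair the set $\{\xi_{I,J}<1/2\}$ differs from $B_n$ by $o(|A_n|)$ points. Together with \eqref{EqEquiv} and $\xi\in\{0,1\}$, this shows that $(B_n)$ is a F{\o}lner sequence.

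{\bf Step 2.} Let $I_*=[1/4,1/2]$, and let $\Omega$ be the set of $K_{I_*}$-orbits in $X$. For a standard interval $I$ choose $h_I\in F$ mapping $I$ affinely onto $I_*$, and set $O_I(x)=K_{I_*}h_Ix\in\Omega$. This does not depend on the choice of $h_I$. Therefore
\begin{equation}\label{EqO}
O_{I'}(hx)=O_I(x)\;\;\text{if $h$ maps $I$ affinely onto $I'$}.
\end{equation}

Take $L,\delta,\Phi$ from Theorem \ref{ThBS}, an integer $D>8L^2/\delta^2$ and pairwise disjoint standard intervals $I_1,\ldots,I_D$. Let $I\cdot I_j\Subset I$ be the image of $I_j$ under the increasing affine map of $[0,1]$ onto $I$. Since $K_{I_*}\subset K_{I_*\cdot I_j}$, the formula $c_j(K_{I_*}y)=O_{I_*\cdot I_j}(y)$ defines a map $c_j:\Omega\to\Omega$. By \eqref{EqO} we have $c_j(O_I(x))=O_{I\cdot I_j}(x)$.

For $O\in\Omega$ set $w(O)=|A_n\cap O|\leqslant|A_n|$. By descending induction on $w$ define a map $Z:\Omega\to\mathbb B$, depending on $n$:
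$$Z(O)=\begin{cases}\Phi\Big(\frac1D\sum\limits_{j=1}^DZ(c_jO)\Big)&\text{if $w(c_jO)>w(O)$ for all $j$},\\ 0&\text{otherwise}.\end{cases}$$
Put
$$Z_I(x)=Z(O_I(x)),\qquad z=\frac1D\sum_iZ_{I_i},\qquad z_i=\frac1D\sum_jZ_{I_i\cdot I_j}.$$
By \eqref{EqEquiv}, the ratio $w(O_I(x))/r_I(x)$ tends to $1$ in probability. Also $r_{I_i\cdot I_j}(x)>2r_{I_i}(x)$ for most $x\in B_n$. Hence for most $x\in B_n$ one has $Z_{I_i}(x)=\Phi(z_i(x))$ for all $i$, and so
\begin{equation}\label{EqDelta}
\delta^2\leqslant\|z(x)-\Phi(z(x))\|^2\leqslant\frac{L^2}{D}\sum_i\|z_i(x)-z(x)\|^2.
\end{equation}

The rest of this step is the computation of \cite{OpenAI}. Any two disjoint standard intervals can be mapped affinely onto any other two, in the same order, by an element of $F$. By \eqref{EqO} and the F{\o}lner property, the average of the scalar product $(Z_I,Z_J)$ over $B_n$ equals $\alpha_n+o(1)$ for all disjoint $I,J$, with one and the same $\alpha_n\in[-1,1]$. Each of $(z_i,z_i)$, $(z_i,z)$, $(z,z)$ is a mean of $D^2$ scalar products, and all but $D$ of them involve disjoint intervals. So its average over $B_n$ is within $2/D+o(1)$ of $\alpha_n$. It follows that the average of $\|z_i-z\|^2$ is at most $8/D+o(1)$. Now \eqref{EqDelta} gives $\delta^2\leqslant8L^2/D$, contrary to the choice of $D$. Thus $\xi=1$ almost surely.

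{\bf Step 3.} Let $I$ and $g$ be as in the statement. Choose $J\Subset I$ on which $g$ is the identity. For most $x\in A_n$ both $x$ and $gx$ belong to $A_n$ and satisfy $\xi_{I,J}>1/2$. They lie in the same $K_J$-orbit, and each of the orbits $K_Ix$, $K_Igx$ contains more than half of $A_n\cap K_Jx$. Therefore $gx=kx$ for some $k\in K_I$. The element $k^{-1}g$ fixes $x$ and coincides with $g$ on $I$.
\end{proof}

\begin{Prop}\label{PropFolner}
For every dyadic interval $I\subset(0,1)$, most $x\in A_n$ satisfy $F_I'\subset\St(x)$.
\end{Prop}
\begin{proof}
The sequence $(A_n)$ is also a F{\o}lner sequence for the action of $F_I\cong F$. Lemma \ref{LmCollapse} applied to this action shows that $\St(x)\cap F_I$ is nontrivial for most $x$.

Next apply Lemma \ref{LmCollapse} to the action of $F$, a slightly larger interval, and the two generators of $F_I$. For most $x$, each generator $g$ coincides on $I$ with some $h\in\St(x)$. The conjugations by $g$ and by $h$ agree on $F_I$. Hence $\St(x)\cap F_I$ is a nontrivial normal subgroup of $F_I$, and it contains $F_I'$.
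\end{proof}

\subsection{The inequality.}
For $Y\subset X$ write $\|f\|_Y^2=\sum_{x\in Y}|f(x)|^2$.
\begin{Prop}\label{PropHardy}
There exists $c_0>0$, depending only on $m$ and $R$, such that for every $F$-set $X$ and every $f\in l^2(X)$ one has
$$\En(f)\geqslant c_0\|f\|^2_{X_0}.$$
\end{Prop}
\begin{proof}
We may assume that $f$ is real and finitely supported.

{\bf Functions supported in $X_0$.} There exists $c>0$ such that $\sum_{s\in S}|sA\triangle A|\geqslant c|A|$ for all $X$ and all finite $A\subset X_0$. Indeed, otherwise a disjoint union of $F$-sets would carry a F{\o}lner sequence of non-flat points, contradicting Proposition \ref{PropFolner} with $W\Subset I$. If $f$ is supported in $X_0$, we apply this to the level sets of $f^2$ and get
$$c\|f\|^2\leqslant\sum_{s\in S}\sum_x|f(sx)^2-f(x)^2|\leqslant2\|f\|\sum_{s\in S}\|f\circ s-f\|.$$
Thus $\|f\|^2\leqslant C\En(f)$ for such $f$.

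{\bf The boundary.} Let $Y$ be the set of points having a window $(u,v)$ with $1/4\leqslant u<1/2$ and $v>3/4$. Choose $g_0,g_1\in F$ equal to the identity on $[3/4,1]$ and mapping $[1/4,1/2]$ affinely onto its left and right half, respectively. A point has at most one window containing $3/4$, so $g_0Y$ and $g_1Y$ are disjoint subsets of $Y$. For any $f$, one of them satisfies $\|f\|_{g_iY}\leqslant2^{-1/2}\|f\|_Y$. On the other hand, $\|f\|_{g_iY}\geqslant\|f\|_Y-\|f\circ g_i-f\|$. By \eqref{EqWord} we obtain $\|f\|_Y^2\leqslant C\En(f)$. The same holds for the set $Y'$ defined by the mirror image conditions.

Let $l$ be the maximum of $|\chi_i(s)|$ over $s\in S$ and $i=0,1$. If $x\in\partial X_1$, then $u_x$ or $1-v_x$ belongs to $[2^{-k-1},2^{-k})$ for some $R\leqslant k<R+l$. In the first case $x$ is moved into $Y$ by a fixed element which maps $[2^{-k-1},2^{-k}]$ affinely onto $[1/4,1/2]$ and is the identity on $[3/4,1]$. The second case is symmetric. So $\partial X_1$ is covered by $2l$ fixed translates of $Y$ and $Y'$, and \eqref{EqWord} gives $\|f\|^2_{\partial X_1}\leqslant C\En(f)$.

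{\bf The general case.} Let $f_0$ be equal to $f$ on $X_0$ and to zero on $X_1$. On the edges with $x\in X_0$ and $sx\in X_1$ use $f(x)^2\leqslant2(f(x)-f(sx))^2+2f(sx)^2$. This gives
$$\En(f_0)\leqslant5\En(f)+2\|f\|^2_{\partial X_1}\leqslant C\En(f).$$
It remains to apply the first part of the proof to $f_0$.
\end{proof}

Let $M_{ij}$ be the blocks of $M$ for the decomposition $l^2(X)=l^2(X_0)\oplus l^2(X_1)$. Define symmetric kernels with nonnegative entries on $X_0$ by
$$K_1=M_{00},\qquad K_n=M_{01}M_{11}^{n-2}M_{10}\;\;(n\geqslant2),\qquad K=\sum_{n\geqslant1}K_n.$$
Thus $K_n(y,y')$ is the probability that the walk started at $y$ first returns to $X_0$ at time $n$, and does so at $y'$. We may assume that $c_0<1$, and we set $\lambda=1-c_0$.

\begin{Co}\label{CoK}
One has $\|K\|\leqslant\lambda$ on $l^2(X_0)$.
\end{Co}
\begin{proof}
Let $f\in l^2(X_0)$ be nonnegative and $0<t<1$. Set $f_t=f+\sum_{n\geqslant1}t^nM_{11}^{n-1}M_{10}f$. The function $(\id-tM)f_t$ vanishes on $X_1$ and equals $f-\sum t^nK_nf$ on $X_0$. Therefore
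$$\|f\|^2-\sum_nt^n(K_nf,f)=(1-t)\|f_t\|^2+t\En(f_t)\geqslant tc_0\|f\|^2.$$
Letting $t\to1$ we get $(Kf,f)\leqslant\lambda\|f\|^2$. For a symmetric kernel with nonnegative entries this bounds the norm.
\end{proof}

\section{Excursions into the sheets: proofs of Theorem \ref{ThMain} and of its corollaries.}\label{SecExc}
If $H$ has no windows, then $X=X_0$ and $M=K$, so part $3)$ of Theorem \ref{ThMain} follows from Corollary \ref{CoK}. If $H\supset F'$, we have a symmetric random walk on the finitely generated abelian group $F/H$, and part $1)$ is the classical consequence of the Fourier transform. In the rest of this section $H$ has a window and does not contain $F'$, and constants may depend on $H$. We enlarge $R$ so that $o\in X_0$.

Until Subsection \ref{SubsecEnd} we also assume that $m$ is \emph{lazy}, that is, it gives mass at least $1/2$ to the identity.

\subsection{Random walks in the sheets.}
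Let $q_n(x,x')$ be the entries of $M_{11}^n$. They vanish unless $x$ and $x'$ lie in the same sheet. Let $\tau_x$ be the first time at which the walk started at $x\in X_1$ leaves its sheet. By Lemma \ref{LmSheets}, before time $\tau_x$ this is the walk on a lattice or a cylinder with step distribution $\chi_*m$.

A linear map which normalizes the covariance takes the quadrant to a sector of angle $\theta$. So the following is a special case of \cite[Theorems 1 and 6]{DW1} and \cite[Theorem 3]{DW2}.

\begin{Th}[Denisov-Wachtel]\label{ThDW}
Consider a lazy symmetric finitely supported walk generating $\Z^k$, killed on leaving $Q$. Here the triple $(k,Q,p)$ is $(1,\N,1)$, $(2,\Z\times\N,1)$ or $(2,\N\times\N,\omega)$, with $\omega$ computed from the covariance as above.
\begin{itemize}
\item[$a)$] For all $x,x'\in Q$ the sequence $n^{p+k/2}q_n(x,x')$ has a finite limit. The limit is positive if $x=x'$ is far enough from the complement of $Q$.
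\item[$b)$] For $x\in Q$ within a fixed distance from the complement of $Q$ one has $\PP(\tau_x>n)\leqslant C|x|^{p-1}n^{-p/2}$, with $C$ independent of $x$ and $n$.
\end{itemize}
\end{Th}

\begin{Lm}\label{LmKernel}
For every sheet $P$, all $x,x'\in\partial P$ and $n\geqslant1$ one has $\PP(\tau_x>n)\leqslant Cn^{-1/2}$ and
$$q_n(x,x')\leqslant\begin{cases}Cn^{-3/2}&\text{for any $P$},\\ Cn^{-2}&\text{if $P$ is a half-plane or a quadrant},\\ C|x|^{\omega-1}|x'|^{\omega-1}n^{-1-\omega}&\text{if $P$ is a quadrant}.\end{cases}$$
Moreover, part $a)$ of Theorem \ref{ThDW} holds for half-cylinders with the exponent $3/2$.
\end{Lm}
\begin{proof}
On $\partial P$ one of the coordinates with values in $\N$ is bounded. The case $Q=\N$ of Theorem \ref{ThDW} applied to this coordinate gives the bound for $\tau_x$. For $l=\lfloor n/3\rfloor$ the symmetry of $q_l$ yields
$$q_n(x,x')\leqslant\PP(\tau_x>l)\,\PP(\tau_{x'}>l)\sup_{y,y'\in P}q_{n-2l}(y,y').$$
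The supremum is $O(n^{-1/2})$ for any sheet, and $O(n^{-1})$ for a subset of $\Z^2$. This proves the three estimates.

On $(\Z/k\Z)\times\N$ decompose the kernel over the characters of $\Z/k\Z$. The trivial character contributes $1/k$ times the kernel of the projected walk on $\N$. A root of unity $\zeta\neq1$ contributes a power of the compression to $l^2(\N)$ of the convolution operator with symbol $\sum_sm(s)\zeta^{\chi_0(s)}w^{\chi_1(s)}$, $|w|=1$. The walk is lazy and generates $\Z^2$, so this symbol has modulus less than $1$. Hence these contributions are exponentially small.
\end{proof}

We treat four cases together. Define a number $\gamma$ and a weight $\varphi$ on $X_1$ by
$$(\gamma,\varphi(x))=\begin{cases}(3/2,\,1)&\text{for the cylinder type},\\ (2,\,1)&\text{for the half-plane type},\\ (1+\omega,\,|x|^{\omega-1})&\text{for the tame wedge type},\\ (2,\,1)&\text{for the non-tame wedge type}.\end{cases}$$
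In each case, for $x,x'\in\partial X_1$,
\begin{equation}\label{EqUnified}
q_n(x,x')\leqslant C\varphi(x)\varphi(x')n^{-\gamma},\quad\text{and}\quad\lim_{n\to\infty}n^\gamma q_n(x,x')\;\text{exists}.
\end{equation}
In the last case all these limits are zero.

\subsection{The induced chain.}
Let $Y_0=o,Y_1,Y_2,\ldots$ be the successive positions of the walk in $X_0$, and let $T_k$ be the time between the visits $Y_{k-1}$ and $Y_k$. By Lemma \ref{LmKernel}, these times are almost surely finite and $\PP(T_k>n)\leqslant Cn^{-1/2}$. The distribution of $Y_k$ is $\nu_k=K^k\delta_o$. By Corollary \ref{CoK}, $\|\nu_k\|\leqslant\lambda^k$.

There may be infinitely many sheets, each with infinite boundary, so we need decay of $\nu_k$ in a stronger sense. For a nonnegative function $f$ on $X_0$, extended by zero to $X$, set
$$\|f\|_*^2=\sum_P\Big(\sum_{x\in\partial P}\varphi(x)(Mf)(x)\Big)^2,$$
where $P$ runs over all sheets.

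\begin{Lm}\label{LmStar}
There exists $\lambda_*<1$ such that $\|\nu_k\|_*\leqslant C\lambda_*^k$.
\end{Lm}
\begin{proof}
Let $a_k(P)=\sum_{x\in\partial P}(M\nu_k)(x)$. This is the probability that the step following the visit $Y_k$ enters $P$. We first show that
\begin{equation}\label{EqEnter}
\sup_Pa_k(P)\leqslant C(k+1)^{3/2}\lambda^{k/2}.
\end{equation}

Assume first that every sheet is a quadrant or a half-line $\N$. By Lemma \ref{LmCount} and the Cauchy-Schwarz inequality, for $D\geqslant1$,
$$a_k(P)\leqslant C\sqrt D\,\|\nu_k\|+\PP(T_1+\dots+T_k>D)\leqslant C\sqrt D\,\lambda^k+Ck^{3/2}D^{-1/2}.$$
The choice $D=\lambda^{-k}$ gives \eqref{EqEnter}.

In general, enlarge $H$ as follows. If $(0,v)$ is a window of $H$, add all elements equal to the identity near $[v,1]$, and do the same for a window $(u,1)$. Let $\widetilde H$ be the group so generated. Since $H$ preserves its end windows, the commutator of an added element with an element of $H$, or with another added element, is compactly supported in an end window. Hence $H$ is normal in $\widetilde H$ with abelian quotient. The groups $F_c(J)$ are perfect, so $H$ and $\widetilde H$ have the same windows. Therefore the projection $F/H\to F/\widetilde H$ takes flat points to flat points, non-flat points to non-flat points, and each sheet into a sheet. It also takes the random walk to the random walk. All sheets of $F/\widetilde H$ are quadrants or half-lines, and \eqref{EqEnter} for $\widetilde H$ implies \eqref{EqEnter} for $H$.

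If $\varphi=1$, the lemma follows, because $\sum_Pa_k(P)\leqslant1$.

Now let $H$ be tame of wedge type. Fix $r$ with $\max\{1,\omega-1\}<r<\omega$, and put $b_k=\EE(1+d(Y_k))^r$. We claim that $b_k$ grows subexponentially. Let $L\geqslant1$, condition on $Y_k=y$, and set $D=L+d(y)$. If the next step stays in $X_0$, then $d(Y_{k+1})\leqslant d(y)+1$. Otherwise it leads to a boundary point $x$ of a quadrant, and $|x|\leqslant CD$ by Lemma \ref{LmCount}. Let $U$ be the maximal displacement of the lattice walk from $x$ up to time $\tau_x$. Then $d(Y_{k+1})\leqslant d(y)+2+CU$. The Burkholder-Davis-Gundy inequality, part $b)$ of Theorem \ref{ThDW} and $r<\omega$ give
$$\EE\,U^r\leqslant C\,\EE\,\tau_x^{r/2}\leqslant C|x|^{\omega-1}\leqslant CD^{\omega-1}.$$
So the conditional $L^r$-norm of $L+d(Y_{k+1})$ is at most $D+CD^{(\omega-1)/r}$, with $C$ independent of $L$. Since $\omega-1<r$, for any $\eta>0$ this is at most $(1+\eta)^{1/r}D$ once $L$ is large. Hence $b_k\leqslant L^r(1+\eta)^k$, as claimed.

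By Lemma \ref{LmCount}, $\varphi(x)\leqslant C(1+d(x))^{\omega-1}$. Using H\"older's inequality we get
$$\sum_P\sum_{x\in\partial P}\varphi(x)(M\nu_k)(x)\leqslant Cb_k,\qquad \sum_{x\in\partial P}\varphi(x)(M\nu_k)(x)\leqslant Cb_k\,a_k(P)^{1-(\omega-1)/r}.$$
Multiplying these bounds and using \eqref{EqEnter} we finish the proof.
\end{proof}

\subsection{One long excursion.}
Set $\kappa=\gamma-1>0$ and $K_{\geqslant n}=\sum_{l\geqslant n}K_l$. For $n\geqslant3$ and nonnegative $f,g$ on $X_0$ one has
$$(K_{\geqslant n}f,g)=\sum_P\sum_{x,x'\in\partial P}(Mf)(x)(Mg)(x')\sum_{l\geqslant n-2}q_l(x,x').$$
By \eqref{EqUnified} and the Cauchy-Schwarz inequality,
\begin{equation}\label{EqBilinear}
(K_{\geqslant n}f,g)\leqslant Cn^{-\kappa}\|f\|_*\|g\|_*.
\end{equation}
If the right hand side is finite, then by dominated convergence the limit
$$\Psi(f,g)=\lim_{n\to\infty}n^\kappa(K_{\geqslant n}f,g)$$
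exists. It vanishes for the non-tame wedge type.

\begin{Prop}\label{PropTail}
One has
$$\lim_{n\to\infty}n^\kappa\sum_{l\geqslant n}p_l=\sum_{i,j\geqslant0}\Psi(\nu_i,\nu_j)<\infty.$$
\end{Prop}
\begin{proof}
Since $o\in X_0$, for $n\geqslant1$ we have $\sum_{l\geqslant n}p_l=\sum_{k\geqslant1}\pi_k(n)$, where
$$\pi_k(n)=\PP(Y_k=o,\;T_1+\dots+T_k\geqslant n).$$
By the Markov property and the symmetry of the kernels,
\begin{equation}\label{EqOne}
\PP(Y_k=o,\;T_i\geqslant n)=(K_{\geqslant n}\nu_{i-1},\nu_{k-i}).
\end{equation}

If the sum of the $T_i$ is at least $n$, then one of them is at least $n/k$. For $n\geqslant3k$ we deduce from \eqref{EqBilinear} and Lemma \ref{LmStar} that $n^\kappa\pi_k(n)\leqslant Ck^{\kappa+1}\lambda_*^k$. For $n<3k$ we have $n^\kappa\pi_k(n)\leqslant(3k)^\kappa\nu_k(o)\leqslant(3k)^\kappa\lambda^k$. These bounds are summable in $k$. So it suffices to prove, for fixed $k$, that
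\begin{equation}\label{EqFixed}
\lim_{n\to\infty}n^\kappa\pi_k(n)=\sum_{i=1}^k\Psi(\nu_{i-1},\nu_{k-i}).
\end{equation}

For $i<j$ one has
$$\PP(Y_k=o,\;T_i\geqslant n,\;T_j\geqslant n)=(K_{\geqslant n}\nu_{i-1},g_n),\qquad g_n=K^{j-i-1}K_{\geqslant n}\nu_{k-j}.$$
The functions $g_n$ are bounded by $\nu_{k-i}$ and decrease to zero pointwise. Hence $\|g_n\|_*\to0$, and by \eqref{EqBilinear} this probability is $o(n^{-\kappa})$.

The event $\{T_1+\dots+T_k\geqslant n\}$ contains every event $\{T_i\geqslant n\}$. Conversely, for $0<\epsilon<1$ it implies that some $T_i$ is at least $(1-\epsilon)n$ or that two of them are at least $\epsilon n/k$. Using \eqref{EqOne} and letting $\epsilon\to0$ we obtain \eqref{EqFixed}.
\end{proof}

\subsection{Proof of Theorem \ref{ThMain}.}\label{SubsecEnd}
Let $m$ still be lazy. Then $M$ is a positive operator and the sequence $p_n$ is non-increasing. By the monotone density theorem \cite[Section 1.7]{BGT}, Proposition \ref{PropTail} implies that $n^\gamma p_n$ has a finite limit. For the non-tame wedge type this limit is zero.

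For any $x\in X_1$ one has $p_{n+2d(x)}\geqslant c_x\,q_n(x,x)$ with $c_x>0$. Choose $x$ deep inside a half-cylinder, a half-plane or a quadrant, according to the type of $H$. Theorem \ref{ThDW} and Lemma \ref{LmKernel} show that $p_n$ is at least a constant times $n^{-3/2}$, $n^{-2}$ or $n^{-1-\omega}$, respectively. So in the setting of part $1)$ the limit of $n^\gamma p_n$ is positive. Since $p_n=\int(1-s)^n\,\dd N_H(s)$, Karamata's Tauberian theorem \cite[Section 1.7]{BGT} gives $N_H(s)\sim As^\gamma$ with $A>0$. This proves the theorem for lazy measures.

Now let $m$ be arbitrary. The lazy measure $\widetilde m=(\delta_e+m)/2$ has the same angle $\theta$, and its Laplace operator is $(\id-M)/2$. So the asymptotics of $N_H$ carries over to $m$. Let $\widetilde p_n=2^{-n}\sum_l\binom nlp_l$ be the return probabilities of $\widetilde m$. Since $p_l\leqslant p_{2n}$ for $l\geqslant2n$, we have
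$$\widetilde p_{8n}-e^{-cn}\leqslant p_{2n}\leqslant2\widetilde p_n.$$
This proves part $2)$.

It remains to find the asymptotics of $p_{2n}$ in part $1)$. If some word of odd length in $S$ is trivial in $F$, then $-1$ is not in the spectrum of $M$, and the asymptotics follows from that of $N_H$. Otherwise there is a homomorphism $F\to\{\pm1\}$ sending $S$ to $-1$. Let $H^+$ be the intersection of its kernel with $H$. Then $p_{2n}(H)=p_{2n}(H^+)$, and $H^+$ has the same windows and the same type as $H$. The Schreier graph of $H^+$ is bipartite, so the spectral measure of $M$ at its root is symmetric. Therefore $N_{H^+}(s)\sim As^\gamma$ implies $p_{2n}(H^+)\sim Bn^{-\gamma}$. \qed

\subsection{Proofs of Corollaries \ref{CoSimple} and \ref{CoIrr}.}
For $m=\alpha(a+a^{-1})+\beta(b+b^{-1})$ we have $\Sigma_{00}=2\alpha$, $\Sigma_{11}=2(\alpha+\beta)$ and $\Sigma_{01}=-2\alpha$. Hence $\theta=\arctan\sqrt{\beta/\alpha}$. For the simple random walk $\theta=\pi/4$ and $1+\omega=5$.

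The dichotomy in Corollary \ref{CoSimple} now follows from Theorem \ref{ThMain} and Lemma \ref{LmWindows}. The exponent $1$ is missing because it corresponds only to $F'$, which is not finitely generated. The exponents $0,\tfrac12,\tfrac32,2,5$ are attained by
$$F,\qquad\langle a,F_{[1/4,3/4]}\rangle,\qquad F_{[1/2,1]},\qquad\langle b,F_{[5/8,7/8]}\rangle,\qquad F_{[1/4,3/4]}.$$
Indeed, consecutive translates of $(1/4,3/4)$ under the powers of $a$ overlap, and together they cover $(0,1)$. So the second group is $\langle a\rangle F'$. In the same way the fourth group is $\langle b\rangle F_c((1/2,1))$. Its window $(1/2,1)$ is not periodic, because an element with a nontrivial germ at $1$ also has a nontrivial germ at $1/2$. The other three cases are clear.

For the generators $a,b,b^2$ we get $\cos\theta=1/\sqrt6$. The number $2\cos2\theta=-4/3$ is not an algebraic integer, so $\theta/\pi$ is irrational. Since $(-1)^{\theta/\pi}=e^{i\theta}$ is algebraic, $\theta/\pi$ is transcendental by the Gelfond-Schneider theorem. \qed

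\section{On simple random walk: proof of Theorem \ref{ThAC}.}\label{SecAC}
In this section $m$ is the uniform measure on $\{a^{\pm1},b^{\pm1}\}$, and $R$ is fixed independently of $H$. In the coordinates $(y_1,y_2)=(i,i+j)$ the walk in a sheet becomes the nearest neighbor walk on $\Z^2$. Denote the Markov operator of the latter by $M_*$. Its symbol is
$$E(k)=\tfrac12(\cos k_1+\cos k_2).$$

Call the lines $y_1=0$, $y_2=0$ and $y_1=\pm y_2$ \emph{mirrors}. The half-planes become $\{y_1>0\}$ and $\{y_2>y_1\}$, and the half-cylinders are their quotients by translations along the mirror. The quadrant becomes the sector $\{0<y_1<y_2\}$. The walk cannot jump over a mirror. Therefore the restriction $M_P$ of $M_{11}$ to a sheet $P$ is equivalent to the operator $M_*$, on $\Z^2$ or on a cylinder, restricted to the functions which are odd under the reflections in the walls of $P$.

\subsection{The resolvent on the boundary of a sheet.}
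All limits $z\to1$ below are taken over $\{\mathrm{Im}\,z>0\}\cup(1,\infty)$. For a mirror $L$ with reflection $\sigma$, let $L^+$ be one of the two nearest parallel lines of lattice points. Define $D_L:l^2(\Z^2)\to l^2(L^+)$ by $(D_Lf)(y)=f(y)-f(\sigma y)$.

\begin{Lm}\label{LmMirrors}
For any two mirrors $L,L'$ the operators $D_{L'}(z-M_*)^{-1}D_L^*$ converge in norm as $z\to1$.
\end{Lm}
\begin{proof}
Let $v$ be a primitive lattice vector along $L$. Apply the Fourier transform in the direction of $v$, with dual variable $t\in[-\pi,\pi]$. On functions odd under $\sigma$, the operator $M_*$ becomes a Jacobi matrix on $\N$ with constant diagonal entries $A(t)$ and off-diagonal entries of constant modulus $B(t)$. Here $(A,B)=(\tfrac12\cos t,\tfrac14)$ for a coordinate axis and $(A,B)=(0,\tfrac12\cos\tfrac t2)$ for a diagonal. The corner entry of the resolvent of this matrix is
\begin{equation}\label{EqCorner}
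\frac{2}{z-A(t)+\sqrt{(z-A(t))^2-4B(t)^2}},
\end{equation}
where the square root is asymptotic to $z$ at infinity. It converges uniformly in $t$ as $z\to1$. This settles the case $L=L'$.

Let $L\neq L'$ and fix a small $\epsilon>0$. The functions with frequencies $|t|>\epsilon$ form an $M_*$-invariant subspace on which the spectrum of $M_*$ does not contain $1$. On this subspace the resolvent is analytic at $z=1$. So it is enough to show that
\begin{equation}\label{EqLow}
\|D_{L'}f\|\leqslant C\sqrt\epsilon\,\|g\|,\qquad f=(z-M_*)^{-1}D_L^*g,
\end{equation}
whenever $\widehat g$ is supported in $[-\epsilon,\epsilon]$ and $|z-1|\leqslant\epsilon^2$, with $C$ independent of $\epsilon$.

The function $f$ is odd under $\sigma$. In the open half-plane containing $L^+$ it has the form
$$f(y)=\int_{-\epsilon}^{\epsilon}\widehat g(t)\,c(t)\,e^{ik(t)\cdot y}\,\dd t,\qquad|c(t)|\leqslant C.$$
Here $k(t)\in\mathbb C^2$ solves $E(k)=z$, $k\cdot v=t$ and gives a wave decaying away from $L$. It satisfies $|k(t)|\leqslant C\epsilon$. In particular, $|f(y)|\leqslant C\sqrt\epsilon\,\|g\|$ everywhere, so in \eqref{EqLow} we may ignore a bounded number of points near the origin.

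Let $\sigma'$ be the reflection in $L'$. The remaining pairs $\{y,\sigma'y\}$, $y\in L'^+$, form two rays, one on each side of $L$. Since $f$ is odd and $\sigma L'$ is again a mirror different from $L$, it suffices to consider the ray on the side of $L^+$. Write its points as $y_0+nv'$, $n\geqslant0$, where $v'$ is a primitive vector along $L'$ and $y_0$ is bounded. Then
$$(D_{L'}f)(y_0+nv')=\int_{-\epsilon}^\epsilon\widehat g(t)\,\psi(t)\,w(t)^n\,\dd t,$$
where
$$w=e^{ik\cdot v'},\qquad|w|<1,\qquad\psi=c\,(e^{ik\cdot y_0}-e^{ik\cdot\sigma'y_0}).$$

Let $e,e'$ be unit normals to $L,L'$. Then $|\psi|\leqslant C|k\cdot e'|$. For small complex $k$ the derivatives $\partial_eE(k)$ and $\partial_{e'}E(k)$ are comparable in modulus to $k\cdot e$ and $k\cdot e'$, respectively. Moreover, $k(t)\cdot e\neq0$ because the wave decays. Differentiating the equations $E(k)=z$ and $k\cdot v=t$ we find that $|w'(t)|$ is comparable to $|\partial_{e'}E|/|\partial_eE|$. Consequently
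$$|\psi(t)|^2\leqslant C|k\cdot e|\,|k\cdot e'|\,|w'(t)|\leqslant C\epsilon^2|w'(t)|.$$

The function $w$ is semialgebraic in $(e^{it},z)$. So the number of intervals of monotonicity of its real and imaginary parts, as functions of $t$, is bounded independently of $z$. Hence the length of the curve $w(t)$ inside any disk of radius $r$, counted with multiplicity, is at most $Cr$. Thus the image of the measure $|\psi|^2\dd t$ under $w$ gives mass at most $C\epsilon^2r$ to every such disk. By Carleson's embedding theorem (see \cite[Chapter II]{Garnett}), for every $(h_n)\in l^2$,
$$\int_{-\epsilon}^\epsilon\Big|\sum_{n\geqslant0}h_nw(t)^n\Big|^2|\psi(t)|^2\,\dd t\leqslant C\epsilon^2\sum_n|h_n|^2.$$
By duality, the norm of $D_{L'}f$ on the ray is at most $C\epsilon\|g\|$. This proves \eqref{EqLow}.
\end{proof}

\begin{Co}\label{CoRes}
The compression of $(z-M_P)^{-1}$ to $l^2(\partial P)$ converges in norm as $z\to1$, uniformly over all sheets $P$ of all Schreier graphs.
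\end{Co}
\begin{proof}
For half-planes and half-cylinders this compression is the multiplication by \eqref{EqCorner}, with $t$ running over the circle or over a finite subgroup of it.

For the sector let $\Pi=\sum_\sigma\det(\sigma)\,\sigma$, the sum being over the group of order $8$ generated by the reflections. Let $x,x'\in\partial P$ be adjacent to walls with reflections $\sigma,\sigma'$. Then
$$(z-M_P)^{-1}(x,x')=\tfrac14\big((z-M_*)^{-1}\Pi(\delta_{x'}-\delta_{\sigma'x'}),\,\delta_x-\delta_{\sigma x}\big).$$
Split $\partial P$ into two parts, one along each wall. By this formula every block of the compression is a fixed linear combination of submatrices of the operators of Lemma \ref{LmMirrors}.
\end{proof}

\subsection{Proof of Theorem \ref{ThAC}.}
Case $a)$ follows from part $3)$ of Theorem \ref{ThMain}.

Consider first the nearest neighbor walk on an infinite quotient of $\Z^2$. The dual group is either the whole torus or a finite union of translates of a circle $t\mapsto(l_1t,l_2t)$, where $(l_1,l_2)\in\Z^2\setminus\{0\}$. On each translate the function $E$ is analytic, and it is either non-constant or identically zero. On the circle itself it takes the value $1$ and also a non-positive value. So the spectrum contains $[0,1]$ and is purely absolutely continuous away from $0$. This proves $b)$ for the abelian type. It also shows that $M_{11}$ is always purely absolutely continuous away from $0$.

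Let $H$ have a window and not contain $F'$. Any sheet contains arbitrarily large balls of an infinite quotient of $\Z^2$. Transplanting finitely supported approximate eigenfunctions we see that the spectrum of $M$ contains $[0,1]$.

By the Schur complement formula, the compression of $(z-M)^{-1}$ to $l^2(X_0)$ is the inverse of
$$z-M_{00}-M_{01}(z-M_{11})^{-1}M_{10}.$$
By Corollary \ref{CoRes} this operator converges in norm as $z\to1$, uniformly in $H$. Taking $z$ real we see that the limit is $\id-K$. By Corollary \ref{CoK} the inverse of $\id-K$ has norm at most $1/c_0$. Hence there exists $0<\varepsilon<1/2$, independent of $H$, such that
$$|((z-M)^{-1}f,f)|\leqslant\frac2{c_0}\|f\|^2\quad\text{for}\;\;f\in l^2(X_0),\;\;\mathrm{Im}\,z>0,\;\;|z-1|<2\varepsilon.$$

By the Stieltjes inversion formula, the spectral measure of every such $f$ has a bounded density on $(1-2\varepsilon,1+2\varepsilon)$. So the restriction of $M$ to the closed invariant subspace generated by $l^2(X_0)$ is absolutely continuous on $[1-\varepsilon,1]$. The orthogonal complement of this subspace is invariant and lies in $l^2(X_1)$. There $M$ coincides with $M_{11}$, which is absolutely continuous on this interval as well. \qed

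\section{Addendum: a subgroup without an exponent.}\label{SecAdd}
\begin{proof}[Proof of Proposition \ref{PropOsc}]
We construct intervals $J_k=(u_k,v_k)$ with $0<u_1<v_1<u_2<v_2<\dots<1$, starting from an arbitrary $J_1$. Let $H_k$ be generated by $F_c(J_1),\ldots,F_c(J_k)$, and let $H=\bigcup_kH_k$.

Suppose that $J_1,\ldots,J_k$ have been chosen. The group $H_k$ is tame of wedge type. By Theorem \ref{ThMain} there exists $n_k>k$ such that
$$p_{2n_k}(H_k)\leqslant n_k^{-1-\omega+1/k}.$$
Choose $u_{k+1}>v_k$ so close to $1$ that all elements of length at most $2n_k$ are affine on $[u_{k+1},1]$. Then the group $H_k^+=H_k\times F_c((u_{k+1},1))$ has the same elements of length at most $2n_k$ as $H_k$. The group $H_k^+$ is of half-plane type, so there exists $l_k>k$ such that
$$p_{2l_k}(H_k^+)\geqslant l_k^{-2-1/k}.$$
Choose $v_{k+1}<1$ so close to $1$ that all elements of $H_k^+$ of length at most $2l_k$ belong to $H_{k+1}$.

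By construction $H_{k+1}\subset H\subset H_k^+$. Hence $p_{2n_k}(H)=p_{2n_k}(H_k)$ and $p_{2l_k}(H)=p_{2l_k}(H_k^+)$. So the lower limit of $-\log p_{2n}(H)/\log n$ is at most $2$, and the upper limit is at least $1+\omega$. The windows of $H$ are the intervals $J_k$, so $H$ is of wedge type. The opposite inequalities follow from part $2)$ of Theorem \ref{ThMain}.
\end{proof}

\end{document}
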